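\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Wass}{Wass}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title{\bfseries A short proof of asymptotic normality\\ for weighted random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
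\maketitle

\begin{abstract}\noindent
A short proof is given of the central limit theorem of Besau and Th\"ale for the weighted volume of a weighted random polytope, and hence of its versions in spherical, hyperbolic and Hilbert geometries and for dual volumes. Difference operators of first and second order are bounded through a single event, namely that the midpoint of two given points is not covered by the polytope. The lower variance bound is obtained by inserting one point. No floating bodies or cap coverings are used, the weights need not be continuous, and the rate of convergence has no logarithmic factor.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation and background}

How the volume of a random convex hull fluctuates is a classical question of stochastic geometry. Let $K\subset\RR^d$, $d\geq2$, be a convex body of class $C^2_+$, that is, with a $C^2$ boundary of positive Gauss--Kronecker curvature, and let $K(n)$ be the convex hull of $n$ independent uniform points in $K$. Write $\widehat F:=(F-\EE F)/\sqrt{\Var F}$ for the standardization of a random variable $F$, and $Z$ for a standard Gaussian random variable. Reitzner \cite{Reitzner} showed that $F_n=\Vol(K(n))$ has variance of order $n^{-\frac{d+3}{d+1}}$, and by his work and that of Vu \cite{VuCLT},
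\[
  \widehat{F_n}\overset{d}{\longrightarrow}Z,\qquad\text{as }n\to\infty.
\]
Th\"ale, Turchi and Wespi \cite{TTW} found a shorter route from the variance bound to the limit theorem, combining floating bodies with a normal approximation bound of Chatterjee \cite{Chatterjee} and Lachi\`eze-Rey and Peccati \cite{LP}. Lachi\`eze-Rey, Schulte and Yukich \cite[Theorem 5.5]{LSY} derived the rate $n^{-\frac12+\frac1{d+1}}$ in the Kolmogorov distance from their general theory of stabilizing functionals. In the plane, Th\"ale \cite{Thaele} has recently obtained bounds without logarithmic loss for all convex bodies.

These results concern the uniform distribution. Besau and Th\"ale \cite{BT} allowed one density for the points and another for the volume, which gave them access to non-Euclidean geometries. Their proof has two parts. The first extends Reitzner's lower variance bound: it packs the boundary with disjoint caps, approximates these by paraboloids, prescribes $d+1$ points in each cap, and shows that moving one point per cap has conditionally independent effects. The second verifies the bound of \cite{Chatterjee,LP}. It requires a comparison of weighted and classical floating bodies, Vu's theorem \cite{VuConc} that the random polytope contains a floating body with high probability, and estimates for unions of visibility regions. Constructions of the first kind remain the usual source of lower variance bounds, see \cite{BRT,FG,PP}. For Poisson input there is an alternative due to Schulte and Trapp \cite{ST}.

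\medskip

The aim of this paper is to replace each part by one fact about line segments. Let $P$ be a polytope and $[P,x]$ the convex hull of $P$ and a point $x$.
\begin{itemize}
\item If $y\in[P,x]\setminus P$, then $\frac{x+y}2\notin P$. Hence the effect of adding one or two points is controlled by the probability that a \emph{deterministic} point is not covered.
\item The set $[P,x]$ contains $(1-\lambda)x+\lambda P$ for $0<\lambda<1$. Hence a point very close to the boundary adds, on average, at least a constant times $1/n$ to the volume. This already gives the lower variance bound.
\end{itemize}
The proof of the weighted theorem quotes three textbook results: Blaschke's rolling theorem, the bounds for the solution of Stein's equation, and the Efron--Stein inequality.

Several ingredients have earlier sources. The first fact is a crude form of the visibility argument of \cite{VuConc}, and the covering probability is estimated by an orthant argument as in B\'ar\'any and Larman \cite{BL}. Difference operators of hull indicators appear, for Poisson input, in Last and Molchanov \cite{LM}. Bounding a variance from below by the first Hoeffding projection is classical, and was applied to Voronoi approximation in \cite{LP}. Our use of Stein's method followed by the Efron--Stein inequality is the scheme of \cite{Chatterjee,LP,LPS}. What is new, to our knowledge, is the use of the two facts above to dispose of the geometric work.

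\medskip

Sections \ref{sec:nonEuclid} and \ref{sec:dual} state the applications, and Section \ref{sec:weighted} states the weighted theorem behind them. Section \ref{sec:background} contains three geometric lemmas and one lemma on normal approximation, all with proofs. The weighted theorem is proved in Section \ref{sec:proof}, and the applications are deduced in Section \ref{sec:applications}.

\subsection{Central limit theorems in spherical, hyperbolic and Hilbert geometries}\label{sec:nonEuclid}

Rates are given in the Wasserstein distance $d_{\Wass}(W,Z):=\sup_h|\EE h(W)-\EE h(Z)|$, where $h$ runs through the $1$-Lipschitz functions on $\RR$. Convergence in this distance implies convergence in distribution. The next two theorems are due to Besau and Th\"ale \cite{BT}, whose bounds carry an additional factor $(\ln n)^{3+\frac2{d+1}}$.

\begin{theorem}\label{thm:nonEuclid}
Let $K$ and $\nu$ be as in one of the following cases.
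\begin{enumerate}
\item[(a)] $K$ is a convex body of class $C^2_+$ in an open half-sphere of $\mathbb S^d$, and $\nu$ is the spherical volume.
\item[(b)] $K$ is a convex body of class $C^2_+$ in $\mathbb H^d$, and $\nu$ is the hyperbolic volume.
\item[(c)] $K$ is a convex body of class $C^2_+$ in the interior of a strictly convex body $\Omega\subset\RR^d$, and $\nu$ is the Busemann or the Holmes--Thompson volume of the Hilbert geometry of $\Omega$.
\end{enumerate}
Let $F_n$ be the $\nu$-measure of the geodesic convex hull of $n$ independent points with law $\nu(\,\cdot\cap K)/\nu(K)$. Then $d_{\Wass}(\widehat{F_n},Z)=O(n^{-\frac12+\frac1{d+1}})$, as $n\to\infty$.
\end{theorem}

\subsection{Central limit theorem for dual volumes}\label{sec:dual}

For $j\in\{1,\dots,d\}$ let $E$ be a uniformly distributed $j$-dimensional linear subspace of $\RR^d$. Up to a normalizing constant, which plays no role here, Lutwak's $j$th dual volume of a bounded Borel set $A$ is $\widetilde V_j(A)=\EE\Vol_j(A\cap E)$.

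\begin{theorem}\label{thm:dual}
Let $K\subset\RR^d$ be a convex body of class $C^2_+$ with the origin in its interior, and put $F_n:=\widetilde V_j(K(n))$. Then $d_{\Wass}(\widehat{F_n},Z)=O(n^{-\frac12+\frac1{d+1}})$, as $n\to\infty$.
\end{theorem}

\section{Central limit theorem for weighted random polytopes}\label{sec:weighted}

We write $|\cdot|$ for the Euclidean norm, $B(x,s)$ for the closed ball with centre $x$ and radius $s$, and $[\,\cdot\,]$ for the convex hull. Let $K\subset\RR^d$, $d\geq 2$, be a convex body, and let $\Phi$ and $\Psi$ be probability measures on $K$ with Lebesgue densities $\varphi$ and $\psi$. We make two assumptions.
\begin{enumerate}
\item[(R)] There are $0<r\leq R$ such that every $b\in\bd K$ has an outer unit normal $u_b$ with
\[
  B(b-ru_b,r)\subset K\subset B(b-Ru_b,R).
\]
\item[(W)] The densities $\varphi$ and $\psi$ are bounded below on $K$ by a positive constant, and bounded above on a neighbourhood of $\bd K$ in $K$.
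\end{enumerate}

\begin{theorem}\label{thm:main}
Assume {\rm(R)} and {\rm(W)}. Let $X_1,X_2,\dots$ be independent with law $\Phi$, and put $K_\varphi(n):=[X_1,\dots,X_n]$ and $F_n:=\Psi(K_\varphi(n))$. There are $c,C,N\in(0,\infty)$, depending only on $K$, $\varphi$ and $\psi$, such that for all $n\geq N$,
\[
  c\,n^{-\frac{d+3}{d+1}}\leq\Var F_n\leq C\,n^{-\frac{d+3}{d+1}}
  \qquad\text{and}\qquad
  d_{\Wass}(\widehat{F_n},Z)\leq C\,n^{-\frac12+\frac1{d+1}}.
\]
In particular, $\widehat{F_n}\overset{d}{\longrightarrow}Z$, as $n\to\infty$.
\end{theorem}

\begin{remark}\label{rem:compare}
By Blaschke's rolling theorem \cite[Section 3.2]{Schneider}, a convex body of class $C^2_+$ whose principal curvatures lie in $[1/R,1/r]$ satisfies (R). By compactness, (R) therefore holds for every body of class $C^2_+$. This is the class $\mathcal K^2_+(\RR^d)$ of \cite{BT}, where, as usual and as in the proofs there, the curvatures are understood to be continuous. The weights admitted in \cite{BT} satisfy (W) and are in addition continuous near $\bd K$. Thus Theorem \ref{thm:main} contains the main result \cite[Theorem 2.1]{BT}, its quantitative form \cite[Remark 2.2]{BT} and the variance bound \cite[Theorem 4.1]{BT}.
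\end{remark}

\section{Background material}\label{sec:background}

In Sections \ref{sec:background} and \ref{sec:proof} we assume (R) and (W) and put $\alpha:=\frac{d+1}2$. The letters $c,C$ denote positive finite constants that depend only on $K,\varphi,\psi$ and may change from line to line.

\subsection{Rolling balls and geometric lemmas}

For $y\in\RR^d$ and $b\in\bd K$ define
\[
  \delta(y):=\dist(y,\RR^d\setminus K)\qquad\text{and}\qquad h_b(y):=(b-y)\cdot u_b .
\]
Note that $s^2-|y-(b-su_b)|^2=2s\,h_b(y)-|y-b|^2$ for $s>0$. The tangent hyperplane and the outer ball at $b$ give
\begin{equation}\label{eq:outer}
  \delta(y)\leq h_b(y)\quad\text{and}\quad|y-b|^2\leq2R\,h_b(y),\qquad y\in K.
\end{equation}
If $y$ has distance $\rho$ from the centre of the inner ball at $b$, then $\delta(y)\geq r-\rho\geq(r^2-\rho^2)/(2r)$, that is,
\begin{equation}\label{eq:inner}
  \delta(y)\geq h_b(y)-\frac{|y-b|^2}{2r},\qquad y\in\RR^d.
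\end{equation}
For $x\in K$ let $b=b(x)$ be a boundary point nearest to $x$. Since $h_b(x)\leq|x-b|=\delta(x)\leq h_b(x)$, we have $h_b(x)=\delta(x)$ and $x=b-\delta(x)u_b$.

\begin{lemma}\label{lem:measure}
For $\mu\in\{\Phi,\Psi\}$, $b\in\bd K$ and $s,t>0$,
\begin{gather}
  \mu(h_b\leq t)\leq Ct^\alpha,\qquad c\min\{t,1\}\leq\mu(\delta\leq t)\leq Ct,\label{eq:caps}\\
  \int e^{-sh_b^\alpha}\,\dint\mu\leq\frac Cs,\qquad\int e^{-s\delta^\alpha}\,\dint\mu\leq Cs^{-1/\alpha}.\label{eq:laplace}
\end{gather}
\end{lemma}

\begin{proof}
We first check \eqref{eq:caps} for Lebesgue measure on $K$. By \eqref{eq:outer}, the cap $K\cap\{h_b\leq t\}$ lies in a cylinder of height $t$ and radius $\sqrt{2Rt}$. For the second claim, choose the origin $o$ such that $B(o,r)\subset K\subset B(o,2R)$. Every $x\in K$ has the form $(1-\theta)b'$ with $b'\in\bd K$ and $\theta\in[0,1]$, and then $r\theta\leq\delta(x)\leq2R\theta$ by convexity. The points with $\theta\leq\theta_0$ fill the fraction $1-(1-\theta_0)^d\in[\theta_0,d\theta_0]$ of the volume of $K$, which gives the claim.

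Both sets in \eqref{eq:caps} lie within distance $t$ of $\bd K$. So (W) transfers the lower bound to $\mu$ for all $t$, and the upper bounds for $t$ below some $t_0>0$. For $t\geq t_0$ the upper bounds follow from $\mu(K)=1$. Finally, \eqref{eq:laplace} follows from \eqref{eq:caps} and the formula $\int e^{-v}\,\dint\mu=\int_0^\infty e^{-a}\mu(v\leq a)\,\dint a$ for functions $v\geq0$.
\end{proof}

The next lemma says that a chord can have its midpoint near the boundary only if it lies in a small cap determined by one of its endpoints.

\begin{lemma}\label{lem:midpoint}
For all $x,y\in K$ we have $\delta(x)+h_{b(x)}(y)\leq C\,\delta\big(\frac{x+y}2\big)$.
\end{lemma}

\begin{proof}
Put $w:=\frac{x+y}2$, $t:=\delta(w)$, $b:=b(x)$ and $b':=b(w)$. The non-negative numbers $h_{b'}(x)$ and $h_{b'}(y)$ add up to $2t$. Hence \eqref{eq:outer} gives $\delta(x),\delta(y)\leq2t$ and $|x-b'|,|y-b'|\leq2\sqrt{Rt}$. Since $|x-b|\leq|x-b'|$, it follows that $|y-b|\leq6\sqrt{Rt}$. Now \eqref{eq:inner} yields $h_b(y)\leq2t+18Rt/r$.
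\end{proof}

\begin{lemma}\label{lem:cover}
For all $w\in K$ and $m\geq1$ we have $\PP(w\notin K_\varphi(m))\leq2^d\exp(-c\,m\,\delta(w)^\alpha)$.
\end{lemma}

\begin{proof}
We may assume that $t:=\delta(w)>0$. Let $b:=b(w)$ and take an orthonormal basis $v_1,\dots,v_{d-1},u_b$. The points $w\pm tu_b$ lie in $B(w,t)\subset K$. The points $y=w\pm\sqrt{rt}\,v_k$ also lie in $K$: for $t\geq r$ they lie in $B(w,t)$, and for $t<r$ we have $|y-b|^2=t^2+rt<2r\,h_b(y)$, so that $\delta(y)>0$ by \eqref{eq:inner}.

Consider the $2^d$ closed orthants with apex $w$ given by this basis. Each contains a simplex in $K$ of volume $t(rt)^{\frac{d-1}2}/d!$, and so has $\Phi$-measure at least $ct^\alpha$. If $w\notin K_\varphi(m)$, there is a vector $v$ with $v\cdot(X_i-w)<0$ for all $i\leq m$. Then an orthant containing $w+v$ contains none of $X_1,\dots,X_m$. A union bound over the orthants finishes the proof.
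\end{proof}

\subsection{Stein's method with martingale differences}\label{sec:stein}

We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable, and recall two standard facts. First, for integrable $W$,
\begin{equation}\label{eq:stein}
  d_{\Wass}(W,Z)\leq\sup_q\big|\EE[Wq(W)-q'(W)]\big|,
\end{equation}
where $q$ runs through the differentiable functions such that $|q'|\leq1$ and $q'$ is $2$-Lipschitz \cite[Lemma 2.4]{CGS}. Second, let $X:=(X_1,\dots,X_n)$ and let $X_{\neg j}$ be $X$ without its $j$th entry. If $T$ is a bounded function of $X$ and each $T_j$ is a bounded function of $X_{\neg j}$, then the Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
\begin{equation}\label{eq:ES}
  \Var T\leq\sum_{j=1}^n\EE(T-T_j)^2 .
\end{equation}

Let $f$ be a bounded, measurable, symmetric function of finite tuples $Y$ of points of $K$. Its difference operator is $D_xf(Y):=f(Y,x)-f(Y)$, and $D_zD_xf=D_xD_zf$ by symmetry. With $\EE_{>i}$ denoting integration over $X_{i+1},\dots,X_n$ only, define for $x\in K$
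\[
  G_i(x):=D_xf(X_{\neg i}),\qquad H_i(x):=\EE_{>i}\,G_i(x),\qquad g(x):=\EE\,G_i(x).
\]
Thus $H_i$ depends only on $X_1,\dots,X_{i-1}$, and $g$ is deterministic and the same for all $i$. For bounded functions $G,H$ on $K$ write $\cov(G,H):=\int GH\,\dint\Phi-\int G\,\dint\Phi\int H\,\dint\Phi$, and put
\[
  \Delta_i:=G_i(X_i)=f(X)-f(X_{\neg i}),\qquad\tau_i:=\cov(G_i,H_i),\qquad\sigma^2:=\Var f(X).
\]
The following lemma is a variant of known bounds, see \cite[Section 2.2]{LP} for the first part and \cite{Chatterjee,Doebler} for the second.

\begin{lemma}\label{lem:stein}
We have $n\cov(g,g)\leq\sigma^2\leq n\,\EE\Delta_1^2$. If $\sigma>0$, then $W:=(f(X)-\EE f(X))/\sigma$ satisfies
\[
  d_{\Wass}(W,Z)\leq\frac1{\sigma^2}\sum_{i=1}^n\sqrt{\Var\tau_i}+\frac{6n}{\sigma^3}\,\EE|\Delta_1|^3 .
\]
\end{lemma}

\begin{proof}
Since $f(X_{\neg i})$ does not involve $X_i$, the martingale differences of $f(X)$ are
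\[
  \xi_i:=\EE_{>i}f(X)-\EE_{>i-1}f(X)=\EE_{>i}\Delta_i-\EE_{>i-1}\Delta_i=H_i(X_i)-\int H_i\,\dint\Phi .
\]
We have $\sigma W=\sum_i\xi_i$ and $\sigma^2=\sum_i\EE\xi_i^2$. As $\xi_i$ is an orthogonal projection of $\Delta_i$ and $\EE[\xi_i\,|\,X_i]=g(X_i)-\int g\,\dint\Phi$, we get $\cov(g,g)\leq\EE\xi_i^2\leq\EE\Delta_i^2$. This proves the first claim.

The last expression for $\xi_i$ also shows that
\[
  \EE[\xi_i\,|\,X_{\neg i}]=0,\qquad\EE[\xi_i\Delta_i\,|\,X_{\neg i}]=\tau_i,\qquad\EE\tau_i=\EE\cov(H_i,H_i)=\EE\xi_i^2 .
\]
Let $q$ be as in \eqref{eq:stein}. The variable $W_i:=W-\Delta_i/\sigma$ is a function of $X_{\neg i}$, and
\[
  |q(W)-q(W_i)-q'(W_i)\Delta_i/\sigma|\leq\Delta_i^2/\sigma^2,\qquad|q'(W)-q'(W_i)|\leq2|\Delta_i|/\sigma .
\]
Since $\EE[\xi_iq(W_i)]=0$ and $\EE[\xi_i\Delta_iq'(W_i)]=\EE[\tau_iq'(W_i)]$, it follows that
\[
  \Big|\frac1\sigma\EE[\xi_iq(W)]-\frac1{\sigma^2}\EE[\tau_iq'(W)]\Big|
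  \leq\frac{\EE|\xi_i\Delta_i^2|+2\,\EE|\tau_i\Delta_i|}{\sigma^3}\leq\frac{6\,\EE|\Delta_1|^3}{\sigma^3}.
\]
The last step is H\"older's inequality with $\|\xi_i\|_3\leq2\|\Delta_i\|_3$ and $\|\tau_i\|_{3/2}\leq\|\xi_i\Delta_i\|_{3/2}\leq2\|\Delta_i\|_3^2$. Summing over $i$ and using $\sum_i\EE\tau_i=\sigma^2$ and $|q'|\leq1$, we obtain
\[
  \big|\EE[Wq(W)-q'(W)]\big|\leq\frac1{\sigma^2}\sum_{i=1}^n\EE|\tau_i-\EE\tau_i|+\frac{6n}{\sigma^3}\,\EE|\Delta_1|^3,
\]
and the second claim follows from \eqref{eq:stein}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Further notation}

Let $n\geq3$ and $\eps:=n^{-1/\alpha}=n^{-\frac2{d+1}}$. We use the notation of Section \ref{sec:stein} for the function
\[
  f(Y):=\Psi([Y])=\int I_y(Y)\,\Psi(\dint y),\qquad\text{where }I_y(Y):=\mathbf 1\{y\in[Y]\},
\]
so that $f(X)=F_n$. We have to show that $\sigma^2$ is of order $\eps/n$ and that $d_{\Wass}(\widehat{F_n},Z)\leq C(n\eps)^{-1/2}$.

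\subsection{The lower variance bound}

\begin{theorem}\label{thm:variance}
For all sufficiently large $n$ we have $\sigma^2\geq c\,\eps/n$.
\end{theorem}

\begin{proof}
With $P:=K_\varphi(n-1)$ we have $g(x)=\int\PP(y\in[P,x]\setminus P)\,\Psi(\dint y)$. Put $t:=A\eps$. By Lemma \ref{lem:cover} we can fix the constant $A$ so large that
\begin{equation}\label{eq:deep}
  \PP(z\notin P)\leq\tfrac14\qquad\text{whenever }\delta(z)\geq t.
\end{equation}
By \eqref{eq:caps} we can then fix a constant $\lambda\in(0,1)$ such that $n\,\Phi(h_b\leq4\lambda t)\leq C(4\lambda A)^\alpha\leq\frac14$ for all $b\in\bd K$. A half-space that meets $P$ contains one of $X_1,\dots,X_{n-1}$, so
\begin{equation}\label{eq:shallow}
  \PP(y\in P)\leq\tfrac14\qquad\text{whenever }h_b(y)\leq4\lambda t.
\end{equation}

Let $n$ be so large that $9t\leq r$. Fix $x\in K$ with $\delta(x)\leq\lambda t$, and put $b:=b(x)$. Let $Q$ be the cylinder of all $z$ with $2t\leq h_b(z)\leq3t$ whose distance from the line $b+\RR u_b$ is at most $\sqrt{rt}$. For $z\in Q$ we have $|z-b|^2\leq9t^2+rt\leq2rt$, and so $\delta(z)\geq t$ by \eqref{eq:inner}. The point $y:=(1-\lambda)x+\lambda z\in K$ satisfies $h_b(y)\leq4\lambda t$, and it belongs to $[P,x]$ as soon as $z\in P$. By \eqref{eq:deep} and \eqref{eq:shallow}, $\PP(y\in[P,x]\setminus P)\geq\frac12$. Therefore
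\[
  g(x)\geq\tfrac12\,\Psi\big((1-\lambda)x+\lambda Q\big)\geq c\,\lambda^dt^\alpha=\frac{c_1}n
\]
with a constant $c_1>0$.

On the other hand, if $\delta(x')\geq r/2$, then Lemma \ref{lem:cover} gives $g(x')\leq\PP(x'\notin P)\leq2^de^{-cn}$, which is at most $c_1/(2n)$ for large $n$. The set of these $x'$ contains a ball of radius $r/2$. By Lemma \ref{lem:stein} and \eqref{eq:caps},
\[
  \sigma^2\geq\frac n2\iint(g(x)-g(x'))^2\,\Phi(\dint x)\,\Phi(\dint x')
  \geq\frac n2\Big(\frac{c_1}{2n}\Big)^2\,\Phi(\delta\leq\lambda t)\,\Phi(\delta\geq r/2)\geq\frac{c\,\eps}n.\qedhere
\]
\end{proof}

\subsection{Bounding first-order difference operators}

From now on $Y$ consists of any $n-2$ of the points $X_1,\dots,X_n$. For $x,y\in K$ define
\[
  M(x,y):=\mathbf 1\Big\{\frac{x+y}2\notin[Y]\Big\},\qquad U(x):=\int M(x,y)\,\Psi(\dint y),\qquad k(x,y):=\|M(x,y)\|_8 .
\]
The kernel $k$ is symmetric. All remaining estimates rest on the following bound for it.

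\begin{lemma}\label{lem:kernel}
There is a measurable function $\omega=\omega_n:K\to[0,1]$ with $\int\omega\,\dint\Phi\leq C\eps$ such that
\[
  \int k(x,y)\,\mu(\dint y)\leq\frac Cn\,\omega(x)\qquad\text{for all $x\in K$ and $\mu\in\{\Phi,\Psi\}$.}
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cover} and then Lemma \ref{lem:midpoint},
\[
  k(x,y)\leq C\exp\Big(-c\,n\,\delta\big(\tfrac{x+y}2\big)^\alpha\Big)\leq C\exp\big(-c_2n\,\delta(x)^\alpha\big)\exp\big(-c_2n\,h_{b(x)}(y)^\alpha\big)
\]
with a constant $c_2>0$. Put $\omega(x):=\exp(-c_2n\,\delta(x)^\alpha)$ and apply \eqref{eq:laplace} with $s=c_2n$.
\end{proof}

\begin{lemma}\label{lem:first}
For all $x,y\in K$ and every tuple $Y'$ that contains the points of $Y$,
\begin{equation}\label{eq:key}
  0\leq D_xI_y(Y')\leq M(x,y).
\end{equation}
Moreover, $0\leq D_xf(Y')\leq U(x)$ and $\|U(x)\|_4\leq C\omega(x)/n$, and $\EE|\Delta_1|^p\leq C\eps\,n^{-p}$ for $p\in\{2,3\}$.
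\end{lemma}

\begin{proof}
The quantity $D_xI_y(Y')$ is the indicator of $y\in[Y',x]\setminus[Y']$. Such a point $y$ lies on a segment from $x$ to some $v\in[Y']$, and hence on the segment from $\frac{x+y}2$ to $v$. As $y\notin[Y']$, the midpoint cannot lie in $[Y']\supset[Y]$. This proves \eqref{eq:key}, and integration over $y$ gives $0\leq D_xf(Y')\leq U(x)$. By Minkowski's integral inequality and Lemma \ref{lem:kernel},
\[
  \|U(x)\|_4\leq\int k(x,y)\,\Psi(\dint y)\leq\frac Cn\,\omega(x).
\]
Finally, conditioning on $X_1=x$ gives $\EE|\Delta_1|^p\leq\int\|U(x)\|_4^p\,\Phi(\dint x)\leq Cn^{-p}\int\omega\,\dint\Phi\leq C\eps\,n^{-p}$.
\end{proof}

\subsection{Bounding second-order difference operators}

No further geometry is needed for the second order.

\begin{lemma}\label{lem:second}
For all $z\in K$ we have $\int\|D_zD_xf(Y)\|_4\,\Phi(\dint x)\leq C\omega(z)/n^2$.
\end{lemma}

\begin{proof}
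By \eqref{eq:key}, $D_zD_xI_y(Y)=D_xI_y(Y,z)-D_xI_y(Y)$ is a difference of two numbers between $0$ and $M(x,y)$. So its absolute value is at most $M(x,y)$, and by symmetry also at most $M(z,y)$. As these are indicators,
\[
  |D_zD_xI_y(Y)|\leq M(x,y)\,M(z,y).
\]
The inequalities of Minkowski and Cauchy--Schwarz now give
\[
  \int\|D_zD_xf(Y)\|_4\,\Phi(\dint x)\leq\int k(z,y)\int k(y,x)\,\Phi(\dint x)\,\Psi(\dint y),
\]
and it remains to apply Lemma \ref{lem:kernel} twice, using $\omega\leq1$ for the inner integral.
\end{proof}

\begin{corollary}\label{cor:tau}
For all $i\in\{1,\dots,n\}$ we have $\Var\tau_i\leq C\eps\,n^{-5}$.
\end{corollary}

\begin{proof}
The same two inequalities show that any bounded random functions $S,S'$ on $K$ satisfy
\begin{equation}\label{eq:cov}
  \|\cov(S,S')\|_2\leq2\,\sup_{x\in K}\|S(x)\|_4\int\|S'(x)\|_4\,\Phi(\dint x).
\end{equation}
Fix $j\neq i$ and let $Y$ be $X$ without $X_i$ and $X_j$. Put $G(x):=D_xf(Y)$, and put $H:=\EE_{>i}G$ if $j<i$ and $H:=H_i$ if $j>i$. In both cases $\tau_{ij}:=\cov(G,H)$ does not involve $X_j$, and
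\[
  \tau_i-\tau_{ij}=\cov(H_i,G_i-G)+\cov(G,H_i-H).
\]
Condition on $X_j=z$, so that norms refer to $Y$ alone. Then $G_i(x)-G(x)=D_zD_xf(Y)$, and $H_i(x)-H(x)$ is either $\EE_{>i}D_zD_xf(Y)$ or $0$. By Lemma \ref{lem:first} we have $0\leq G\leq U$ and $0\leq H_i\leq\EE_{>i}U$. Since $\EE_{>i}$ does not increase $L^4$-norms, \eqref{eq:cov} and Lemmas \ref{lem:first} and \ref{lem:second} give
\[
  \EE\big[(\tau_i-\tau_{ij})^2\,\big|\,X_j=z\big]\leq C\Big(\frac1n\cdot\frac{\omega(z)}{n^2}\Big)^2\leq\frac{C\,\omega(z)}{n^6}.
\]
Integration over $z$ yields $\EE(\tau_i-\tau_{ij})^2\leq C\eps\,n^{-6}$. As $\tau_i$ does not involve $X_i$, the claim follows from \eqref{eq:ES}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be large. Theorem \ref{thm:variance} and Lemmas \ref{lem:stein} and \ref{lem:first} give $c\,\eps/n\leq\sigma^2\leq n\,\EE\Delta_1^2\leq C\eps/n$, and $\eps/n=n^{-\frac{d+3}{d+1}}$. Inserting the lower bound, Corollary \ref{cor:tau} and Lemma \ref{lem:first} into Lemma \ref{lem:stein}, we find
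\[
  d_{\Wass}(\widehat{F_n},Z)\leq C\,\frac n\eps\cdot n\sqrt{\frac\eps{n^5}}+C\Big(\frac n\eps\Big)^{3/2}\cdot n\,\frac\eps{n^3}
  =\frac{2C}{\sqrt{n\eps}}=2C\,n^{-\frac12+\frac1{d+1}}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:nonEuclid} and \ref{thm:dual}}\label{sec:applications}

The reductions below are those of \cite[Section 5]{BT}. Each leads to a Euclidean body of class $C^2_+$, which satisfies (R) by Remark \ref{rem:compare}, so only the weights have to be identified.

\subsection{Spherical, hyperbolic and Hilbert geometries}

\begin{proof}[Proof of Theorem \ref{thm:nonEuclid}]
In case (a) we may take the half-sphere to be $\mathbb S^d\cap\{x_{d+1}>0\}$, and in case (b) we use the hyperboloid model in $\RR^{d+1}$. The central projection $x\mapsto(x_1,\dots,x_d)/x_{d+1}$ is a diffeomorphism onto $\RR^d$, respectively onto the open unit ball. It turns geodesic convex hulls into Euclidean ones and preserves the class $C^2_+$, and the image of $\nu$ has density $(1+|x|^2)^{-\frac{d+1}2}$, respectively $(1-|x|^2)^{-\frac{d+1}2}$, see \cite{BW1,BW2}.

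In case (c), geodesics are straight segments. For $x$ in the interior of $\Omega$ let $B_x$ be the unit ball of the norm $v\mapsto\frac12(t_+^{-1}+t_-^{-1})$, where $t_\pm>0$ and $x\pm t_\pm v\in\bd\Omega$. This ball and its polar $B_x^\circ$ depend continuously on $x$. The density of $\nu$ is a constant multiple of $1/\Vol(B_x)$ for the Busemann volume, and of $\Vol(B_x^\circ)$ for the Holmes--Thompson volume.

In every case the density is positive and continuous on the compact body in question. After normalization it satisfies (W), and Theorem \ref{thm:main} applies with $\varphi=\psi$.
\end{proof}

\subsection{Dual volumes}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The measure $A\mapsto\EE\Vol_j(A\cap E)$ is rotation invariant, and its value on $B(o,s)$ is proportional to $s^j$. Hence it has a density proportional to $|x|^{j-d}$. This function is integrable on $K$ and bounded below there by a positive constant. It is bounded near $\bd K$ because $o$ is an interior point. Let $\psi$ be its normalization on $K$, and apply Theorem \ref{thm:main} with $\varphi=1/\Vol(K)$.
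\end{proof}

\end{document}
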